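\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale=0.8,centering]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Tn}{\bbT^d_N}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sign}{sign}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Spontaneous stochasticity in the hydrodynamic limit\\ of the Schelling model}
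\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schelling model of segregation with spontaneous Glauber and Kawasaki dynamics on a torus of side $N$, with tolerance $1/2$ and a perfectly mixed initial population. From this profile the hydrodynamic equation, whose reaction term is discontinuous, has infinitely many solutions. Barret and Torri asked what the particle system does when uniqueness fails.
We prove, in every dimension and for neighbourhoods as large as a small power of $N$, that a law of large numbers holds if and only if the number of neighbours is $o((\log N)^2)$. At the threshold, the population stays mixed up to a deterministic time and then segregates along the nodal domains of a smooth Gaussian field. Above the threshold, every limit point is random at all positive times. Its mean density contrast at a small time $t$ is of exact order $t$, and it has clusters of radius at least of order $\sqrt t$. These lower bounds lose no logarithm. They follow from an instability estimate and an inequality of Seymour on incomparable families of sets.
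\end{abstract}

\section{Introduction}

Schelling \cite{S71} proposed his model to explain how a mild preference for similar neighbours can split a mixed population. Agents of two groups occupy the sites of a grid, and an agent is satisfied when at least a fraction $T$ of its neighbours belong to its own group. In the open version, an unsatisfied agent is replaced by a member of the other group if the newcomer would be satisfied. Rigorous results on the unperturbed model and its variants can be found in \cite{BEL16,BIKK12,HS20,IKLZ17}.

Barret and Torri \cite{BT} added spontaneous flips and fast exchanges, in the spirit of De Masi, Ferrari and Lebowitz \cite{DFL86}, and let the number $K_N$ of neighbours diverge. They obtained a reaction-diffusion equation with a discontinuous reaction term. Their theorem covers short times, neighbourhoods of diameter $O((\log N)^{1/d})$, and initial profiles that cross the discontinuities transversally. They also showed that a constant profile placed at a discontinuity can give rise to several solutions, and asked whether the empirical measure converges in such a case.

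The excluded case contains the experiment for which the model is known: start from a well mixed population and watch segregation appear. This is the situation considered here. It has the following features:
\begin{enumerate}[(1)]
\item the tolerance is $T=\frac12$;
\item the initial groups are independent and equally likely;
\item $K_N\to\infty$, and the diameter of the neighbourhood is at most a small power of $N$;
\item the spontaneous dynamics are those of \cite{BT}, with parameters $\alpha>0$ and $\beta\ge0$.
\end{enumerate}
In terms of the difference $V$ between the two densities, the limit equation is
\begin{equation}\label{eq:limit}
\partial_tV=2\alpha\Delta V-(1+2\beta)V+\sign V,\qquad V(0,\cdot)=0 .
\end{equation}
A solution may stay at zero forever, or leave zero at any time with either sign, or form a spatial pattern.

Our main result (Theorem \ref{thm:main}) shows that the choice among these solutions undergoes a transition at $K_N\asymp(\log N)^2$. Below this threshold the system selects $V\equiv0$. At the threshold it waits for a deterministic time and then follows a random solution, which we identify. Above the threshold it does not wait: every limit point is a symmetric random solution with $\bbE|V(t,x)|\asymp t$ for $0<t\le1$. In the last two cases the initial profile is deterministic and the noise vanishes as $N\to\infty$, yet the limit is random. This phenomenon is called spontaneous stochasticity, see \cite{EB20}. For scalar ordinary differential equations it goes back to Bafico and Baldi \cite{BB82}.

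The closest earlier work is that of De Masi, Pellegrinotti, Presutti and Vares \cite{DPPV94} and of Giacomin \cite{G94,G95}. For a fixed Glauber--Kawasaki dynamics in low dimension, they proved that the system leaves an unstable constant state after a time of order $\log N$, with a pattern given by a Gaussian field. Hairer, L\^e and Rosati \cite{HLR23} proved a related result for the Allen--Cahn equation. Our result at the threshold has the same mechanism, but the escape takes place at a hydrodynamic time and the dimension is arbitrary. Holden and Sheffield \cite{HS20} also obtain a random limit for a Schelling model, by magnifying the initial fluctuations. Here nothing is magnified.

Above the threshold the problem is different. Patterns form on a vanishing scale and must coarsen through an unbounded number of scales before they become visible. At each scale they could stall near one of the many small stationary solutions of \eqref{eq:limit}. Excluding this amounts to a lower bound on a coarsening rate. Such bounds fail for special initial data, and the method of Kohn and Otto \cite{KO02} gives only upper bounds.

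Our proof rests on the fact that, once the clocks are fixed, the configuration is an increasing and odd function of independent fair signs. We use this twice. First, a correlation inequality of Newman \cite{N83} bounds every replacement error by a small multiple of the current fluctuation of the total magnetisation. This allows us to follow a signal of initial size $N^{-d/2}$ in any dimension. Second, two ordered solutions that both stay small must be extremely close, so the stalled realisations essentially split into two incomparable families of equal size. By an inequality of Seymour \cite{S73}, such families fill at most half of the cube. The idea that unstable states of a monotone system are unordered comes from the theory of Hirsch \cite{H88}. Seymour's inequality turns it into a bound that is the same at every scale.

Above the threshold we do not prove that the limit is unique, nor a matching upper bound on the size of the clusters. These questions are stated in Section \ref{sec:conj}. The model is defined in Section \ref{sec:model}, and the plan of the proof is given in Section \ref{sec:plan}.

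\section{The model}\label{sec:model}

\subsection{Configurations}
Let $\Tn=(\bbZ/N\bbZ)^d$, $d\ge1$. A configuration is an element $\sigma$ of $\{-1,1\}^{\Tn}$. The neighbours of $x$ are the sites of $x+\cV_N$, where $0\notin\cV_N$ and $|\cV_N|=K_N$. At tolerance $\frac12$, the Schelling rule flips $\sigma(x)$ when strictly fewer than half of the neighbours agree with it.

Put $\Lambda=\cV_N$ if $K_N$ is odd and $\Lambda=\cV_N\cup\{0\}$ otherwise. Then $k=|\Lambda|$ is odd, and in both cases the rule flips $\sigma(x)$ exactly when it differs from
\[
M_x(\sigma)=\sign\sum_{y\in x+\Lambda}\sigma(y).
\]

\subsection{Generator and graphical construction}
Set $D=2\alpha$ and $b=1+2\beta$. The generator of \cite{BT} at tolerance $\frac12$ is
\[
\cL_NF(\sigma)=\sum_{x}\big(\mathbf 1_{\{\sigma(x)\ne M_x(\sigma)\}}+\beta\big)\big(F(\sigma^x)-F(\sigma)\big)+DN^2\sum_{\{x,y\}}\big(F(\sigma^{xy})-F(\sigma)\big).
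\]
The second sum runs over nearest-neighbour bonds, $\sigma^x$ is $\sigma$ flipped at $x$, and $\sigma^{xy}$ is $\sigma$ with the values at $x$ and $y$ exchanged. With $\Delta_N$ the discrete Laplacian,
\begin{equation}\label{eq:drift}
\cL_N\sigma(x)=DN^2\Delta_N\sigma(x)-b\sigma(x)+M_x(\sigma).
\end{equation}

We build the process $(\sigma_t)$ from independent Poisson clocks. Each bond exchanges its two values at rate $DN^2$. Each site $x$ takes the value $M_x$ at rate $1$, and takes a fresh fair sign at rate $2\beta$. Let $\omega$ denote the clocks on $[0,\log N]$, and let $\xi$ be the finite vector made of the initial values and of the fresh signs. Each of the three updates is increasing and odd. Hence
\begin{equation}\label{eq:odd}
\text{given $\omega$, every $\sigma_t(x)$ with $t\le\log N$ is an increasing and odd function of $\xi$.}
\end{equation}

\section{Main results}

\begin{assumption}\label{ass1}
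We have $K_N\to\infty$ and $\cV_N\subset[-\ell_N,\ell_N]^d$ with $\ell_N\le N^\gamma$, where $\gamma>0$ is a small constant depending only on $d$.
\end{assumption}

\begin{assumption}\label{ass2}
The variables $\sigma_0(x)$ are independent fair signs.
\end{assumption}

No symmetry of $\cV_N$ is required. Our object is the empirical measure on $\bbT^d=(\bbR/\bbZ)^d$,
\[
X^N_t=N^{-d}\sum_{x\in\Tn}\sigma_t(x)\,\delta_{x/N}.
\]
Convergence in law refers to the Skorokhod space of measure-valued paths, with the weak topology on measures. A function $V$ is identified with $V(t,x)\,\dd x$.

Let $g(m)$ be the expected majority of $k$ independent signs of mean $m$. Set
\[
\lambda=g'(0)\sim\sqrt{2K_N/\pi},\qquad \mu=\lambda-b,\qquad
t_N=\frac{d\log N}{2\mu}\sim d\sqrt{\frac\pi8}\,\frac{\log N}{\sqrt{K_N}} .
\]
Thus $t_N$ is the time that a fluctuation of size $N^{-d/2}$ needs to reach order one when it grows at rate $\mu$. Write $A=D\Delta-b$. The first part of the following definition is the notion of solution used in \cite{BT}.

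\begin{definition}
A function $V$ on $[0,\infty)\times\bbT^d$ is a \emph{solution} of \eqref{eq:limit} if $V(t)=\int_0^te^{(t-s)A}w(s)\,\dd s$, where $|w|\le1$ and $w=\sign V$ almost everywhere on $\{V\ne0\}$.
It is \emph{issued from} $G\in C(\bbT^d)$ if for every $\eta>0$ there is $t_0>0$ such that $G(x)V(t,x)>0$ whenever $|G(x)|\ge\eta$ and $0<t\le t_0$.
\end{definition}

Let $e_j(x)=e^{2\pi ij\cdot x}$, let $(\zeta_j)_{j\in\bbZ^d}$ be the Fourier coefficients of a real white noise on $\bbT^d$, and put
\[
G_t=\sum_{j\in\bbZ^d}e^{-4\pi^2D|j|^2t}\zeta_je_j\quad(0\le t<\infty),\qquad G_\infty=\zeta_0 .
\]

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass1} and \ref{ass2}, suppose that $t_N\to t_*\in[0,\infty]$.
\begin{enumerate}[(a)]
\item If $t_*=\infty$, then $X^N$ converges to $0$. The shifted process $(X^N_{t_N+t})_{t\ge0}$ converges in law to $\pm(1-e^{-bt})/b$, each sign having probability $\frac12$.
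\item If $0<t_*<\infty$, then almost surely exactly one solution $V_G$ is issued from $G=G_{t_*}$. The process $X^N$ converges in law to the process that vanishes on $[0,t_*]$ and equals $V_G(t-t_*)$ for $t\ge t_*$.
\item If $t_*=0$, then $(X^N)$ is tight. Every limit point $V$ is almost surely a solution of \eqref{eq:limit}, and its law is invariant under translations and under $V\mapsto-V$. There is $c=c(d,\alpha,\beta)>0$ such that, for all $x\in\bbT^d$,
\begin{gather}
c\min(t,1)\le\bbE|V(t,x)|\le\min(t,1)\qquad(t>0),\label{eq:contrast}\\
\bbP\big(V(t,\cdot)\ge ct\text{ on }B(x,c\sqrt t)\big)\ge c\qquad(0<t\le1),\label{eq:cluster}\\
\bbP\big(V(t,\cdot)\not\equiv0\text{ for every }t>0\big)\ge\tfrac12 .\label{eq:instant}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lln}
Under Assumptions \ref{ass1} and \ref{ass2}, $X^N_t$ converges in probability to a deterministic measure for every $t>0$ if and only if $K_N=o((\log N)^2)$.
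\end{corollary}

\begin{remark}
The neighbourhoods allowed in \cite{BT} have $K_N=O(\log N)$ and fall under (a). At hydrodynamic times the system then selects a solution that is neither the maximal nor the minimal one.
\end{remark}

\subsection{Organisation of the paper}\label{sec:plan}
Section \ref{sec:repl} shows that the smoothed configuration solves a regularised equation up to a polynomially small forcing. Section \ref{sec:lin} follows the initial fluctuations until they reach a negative power of $\lambda$. Section \ref{sec:pde} treats the solutions issued from a Gaussian field, which gives (a) and (b). Section \ref{sec:super} contains the instability argument behind (c) and concludes the proof. Standard tools are collected in the appendices.

The constants $c$ and $C$ depend only on $d,\alpha,\beta$ unless a subscript says otherwise, and $N$ is always large. The letter $L$ denotes any quantity bounded by $C(\ell_N\log N)^{C'}$, with $C'$ depending only on $d$. For example $k\le L$ and $\lambda\le L$. Finitely many such quantities occur, and each is compared with a fixed positive power of $N$. We choose $\gamma$ so small that the power of $N$ always dominates.

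\subsection{Conjecture on the regime above the threshold}\label{sec:conj}
In case (c) we expect three further properties: the probability in \eqref{eq:instant} equals one, the clusters have diameter of exact order $\sqrt t$ as $t\to0$, and the whole sequence converges to a limit that does not depend on $(\cV_N)$. None of these is proved here. In particular, our bounds do not exclude spatially constant limit points in case (c). The missing ingredient for the first two properties is a bound of order $\sqrt t$ on the range of dependence at time $t$, uniform in $N$.

\section{Replacement method}\label{sec:repl}

Let $S_u$ be the semigroup generated by $DN^2\Delta_N$, let $p_u$ be its kernel, and put $m^\tau_t=S_\tau\sigma_t$. We write $m_t$ for $m^\tau_t$ with $\tau=N^{-1/2}$, extended to $\bbT^d$ as a constant on each cell $x/N+[0,1/N)^d$. Define
\begin{equation}\label{eq:defv}
v_N(t)=\int_0^te^{(t-s)A}g(m_s)\,\dd s\quad(t\ge0),\qquad v_N(t)=0\quad(t<0).
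\end{equation}
By \eqref{eq:odd}, $v_N$ is increasing and odd in $\xi$ up to time $\log N$. The goal of this section is the following result.

\begin{theorem}\label{thm:approx}
Let $\eps=N^{-1/5}$. The event $\cG=\{\sup_{t\le\log N}\|m_t-v_N(t)\|_\infty\le\eps\}$ has probability tending to one.
\end{theorem}

On $\cG$ and for $t\le\log N$ we therefore have
\begin{equation}\label{eq:forced}
\partial_tv_N=Av_N+g(v_N)+f,\qquad|f|\le\lambda\eps ,
\end{equation}
and, for every smooth $\varphi$,
\begin{equation}\label{eq:Xv}
\Big|\int\varphi\,\dd X^N_t-\int\varphi\,v_N(t)\Big|\le C_\varphi\,\eps .
\end{equation}
By \eqref{eq:holder} the sequence $(v_N)$ is tight for locally uniform convergence, and so is any sequence of its time shifts. It thus suffices to prove Theorem \ref{thm:main} for $v_N$.

\subsection{One short time step}
For a function $F$ of the configuration, put
\[
\partial_yF=\tfrac12\max_\sigma|F(\sigma^y)-F(\sigma)|,\qquad\tn F=\sum_y\partial_yF,\qquad F_x(\sigma)=F(\sigma(x+\cdot)).
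\]
If $F$ is odd, then $|F|\le\tn F$. Let $P_t$ be the semigroup of the process.

\begin{proposition}\label{prop:step}
For $N^{-1/2}\le\tau\le N^{-1/(10d)}$, the odd function $E(\sigma)=P_\tau M_0(\sigma)-g(S_\tau\sigma(0))$ satisfies $\tn E\le L\tau$.
\end{proposition}

\begin{proof}
\emph{Removing the site updates.} Let $Q_\tau$ be the semigroup of the exchanges alone. Follow the $k$ sites of $\Lambda$ backwards in time from $\tau$. A line moves with the exchanges, splits into $k$ lines at a majority update, and stops at a fresh sign. Let $I$ be the set of sites reached at time $0$, and let $I_0$ be the set reached when all site updates are ignored. Let $B$ be the event that one of the $k$ lines leading to $I_0$ meets a site update. Then $\bbP(B)\le bk\tau$, and $\bbE|I|\le ke^{k\tau}$ by comparison with a branching process.

Outside $B$ we have $I=I_0$, and the two dynamics give the same value of $M_0$. Hence
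\[
\tn{P_\tau M_0-Q_\tau M_0}\le\bbE\big[\mathbf 1_B(|I|+|I_0|)\big]=\bbE|I|-k+2k\,\bbP(B)\le Ck^2\tau .
\]

\emph{Comparison with independent walks.} The quantity $Q_\tau M_0(\sigma)$ is the expected majority of $\sigma$ at the positions of $k$ labelled stirring particles started from $\Lambda$. The quantity $g(S_\tau\sigma(0))$ is the same expectation for $k$ independent walks started from $0$. The norm $\tn\cdot$ of their difference is at most $k$ times the $\ell^1$ distance between the two laws of the positions. Bounds on this distance are known for fixed $k$, see \cite{A13}. We give a proof that keeps track of $k$.

Change the time unit so that each bond rings at rate one. The horizon becomes $n=DN^2\tau$. Let $\mathbf x_u$ be the stirring particles, $U_s$ the semigroup of $k$ independent walks, and $\mathcal D$ the stirring generator minus the generator of $U_s$. For any function $F$ of $k$ positions,
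\begin{equation}\label{eq:duh}
\bbE F(\mathbf x_n)-U_nF(\mathbf x_0)=\int_0^n\bbE\big[\mathcal DU_{n-u}F(\mathbf x_u)\big]\dd u .
\end{equation}
At distinct positions $x_1,\dots,x_k$, only adjacent pairs contribute to $\mathcal DU_sF$. If $q_l$ is the law at time $s$ of a walk started from $x_l$, an adjacent pair $\{i,j\}$ contributes
\begin{equation}\label{eq:pair}
-\int F\ \dd\Big((q_i-q_j)\otimes(q_i-q_j)\otimes\bigotimes_{l\ne i,j}q_l\Big).
\end{equation}

First take two particles and $F(x,y)=\Psi(x-y)$, where $\Psi$ is the convolution of the indicators of $\{0,1\}^d$ and $\{0,-1\}^d$. This $F$ is positive definite, so \eqref{eq:pair} is nonpositive; this is Liggett's inequality \cite[Section VIII.1]{L85}. Since $\Psi\ge1$ at the unit vectors, \eqref{eq:duh} and \eqref{eq:kernel} show that two given stirring particles are adjacent at time $u\le n$ with probability at most $C(1+u)^{-1/2}$.

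Now take any $F$ with $|F|\le1$. By \eqref{eq:kernel}, the term \eqref{eq:pair} is at most $C/(1+s)$ in absolute value. Hence \eqref{eq:duh} is bounded in absolute value by
\[
Ck^2\int_0^n\frac{\dd u}{\sqrt{1+u}\,(1+n-u)}\le\frac{Ck^2\log N}{\sqrt n}.
\]
Moving the starting points of the independent walks from $\Lambda$ to $0$ costs at most $Ck\ell_N/\sqrt n$. Since $\sqrt n\ge cN^{3/4}$, the total error is at most $L\tau$.
\end{proof}

Write $\langle F,\varphi\rangle=N^{-d}\sum_xF(x)\varphi(x)$. Fix $t$ and put $\varphi_s=e^{-b(t-s)}S_{t-s}\varphi$. By \eqref{eq:drift} and Dynkin's formula,
\begin{equation}\label{eq:dynkin}
\langle\sigma_t,\varphi\rangle=\langle\sigma_0,\varphi_0\rangle+\int_0^t\langle M(\sigma_s),\varphi_s\rangle\,\dd s+\mathcal M_t,
\end{equation}
where $\mathcal M_t$ is the final value of a martingale. For $s\ge\tau$, Proposition \ref{prop:step} gives
\begin{equation}\label{eq:lag}
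M_x(\sigma_s)=g(m^\tau_{s-\tau}(x))+E_x(\sigma_{s-\tau})+Z_s(x),
\end{equation}
where $Z_s(x)$ is $M_x(\sigma_s)$ minus its conditional expectation given the process up to time $s-\tau$.

\subsection{Proof of Theorem \ref{thm:approx}}
Take $\tau=N^{-1/2}$, fix $x$ and $t\le\log N$, and let $\varphi=N^dp_\tau(\cdot-x)$. The left side of \eqref{eq:dynkin} is then $m_t(x)$. Put $q=\max p_\tau\le CN^{-3/4}$. We claim that each of the following three terms is $O(N^{-1/4}\log^2N)$, outside an event of probability at most $Ce^{-c\log^3N}$.
\begin{itemize}
\item The term $\langle\sigma_0,\varphi_0\rangle$. It is a sum of independent signs whose squared coefficients add up to at most $q$, so Hoeffding's inequality applies.
\item The term $\mathcal M_t$. The martingale has jumps at most $2q$. Its predictable bracket is at most
\[
C\int_0^t\Big(\|p_{\tau+u}\|_{\ell^2}^2-\frac{\dd}{\dd u}\|p_{\tau+u}\|_{\ell^2}^2\Big)\dd u\le Cq\log N,
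\]
the two parts coming from the flips and from the exchanges. So \eqref{eq:freedman} applies.
\item The term $\int_\tau^t\langle Z_s,\varphi_s\rangle\,\dd s$. Cut $[\tau,t]$ into intervals of length $\tau$. The integrals over the intervals of a given parity are martingale differences bounded by $2\tau$, so Azuma's inequality applies.
\end{itemize}
The term containing $E$ is at most $L\tau$. The interval $[0,\tau]$ and the time shift in \eqref{eq:lag} cost $O(\tau)$. Therefore
\[
m_t(x)=\int_0^te^{-b(t-s)}S_{t-s}g(m_s)(x)\,\dd s+O(N^{-1/4}\log^2N).
\]
By \eqref{eq:lclt}, the integral differs by $O(1/N)$ from $v_N(t)$ on the cell of $x$.

We take a union bound over $x$ and over the times $t\le\log N$ in $N^{-d-3}\bbZ$. With probability tending to one, at most $d+4$ clocks ring between any two consecutive such times. Each ring changes $m$ by at most $2q$, and $v_N$ satisfies \eqref{eq:holder}. The bound thus extends to all $t\le\log N$. \qed

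\section{Estimates on the linear phase}\label{sec:lin}

Put $a(t)=N^{-d/2}e^{\mu t}$, so that $a(t_N)=1$. Let $p=d+4$, and define the times $t_1<s_N$ by
\[
a(t_1)=N^{-1/10},\qquad a(s_N)=\lambda^{-p}.
\]
Then $s_N-t_N\to0$ and $s_N-t_1\ge t_N/(10d)$. Also $t_N=o(\log N)$.

\begin{proposition}\label{prop:lin}
We have $\sup_{t\le s_N}\|v_N(t)\|_\infty\to0$ in probability. Moreover $\lambda^pv_N(s_N)$ converges in law to $G_{t_*}$. The convergence holds in $C(\bbT^d)$ if $t_*>0$, and against each smooth test function if $t_*=0$.
\end{proposition}

\subsection{Fourier modes of the particle system}
Let $Y_j(t)=\int\bar e_j\,\dd X^N_t$ and $y(t)=\|Y_0(t)\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(\bbP)$. Lemma \ref{lem:newman} shows that, for $F$ odd, $\varphi$ real and $t\le\log N$,
\begin{equation}\label{eq:newman}
\Big\|N^{-d}\sum_x\varphi(x)F_x(\sigma_t)\Big\|_2\le\|\varphi\|_\infty\,\tn F\,y(t).
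\end{equation}
For complex $\varphi$ we lose a factor $2$. The same lemma shows that the two-point function of $\sigma_t$ is nonnegative. It is translation invariant and sums to $N^dy(t)^2$, so
\begin{equation}\label{eq:m2}
\bbE\,m^\tau_t(x)^2\le N^d\,(\max p_\tau)\,y(t)^2\le C\tau^{-d/2}y(t)^2 .
\end{equation}

\begin{lemma}\label{lem:modes}
We have $y(t)\le Ca(t)$ for $t\le\log N$. For each $j$, with $\zeta^N_j=N^{d/2}Y_j(0)$,
\[
Y_j(t_1)/a(t_1)-e^{-4\pi^2D|j|^2t_1}\zeta_j^N\longrightarrow0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Take $\tau=N^{-1/(10d)}$ and $\varphi=\bar e_j(\cdot/N)$. We have $DN^2\Delta_N\varphi=-\nu_j\varphi$, with $\nu_0=0$ and $\nu_j\to4\pi^2D|j|^2$. Put $\nu=\nu_j+b$ and $\Gamma(s)=\langle g(m_s^\tau),\varphi\rangle$. By \eqref{eq:dynkin} and \eqref{eq:lag},
\begin{equation}\label{eq:volterra}
Y_j(t)=e^{-\nu t}Y_j(0)+\int_0^te^{-\nu(t-s)}\Gamma(s)\,\dd s+\int_0^te^{-\nu(t-s)}\dd W_s+R(t),
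\end{equation}
where $W$ is a martingale with $\dd\langle W\rangle_s\le C_jN^{-d}\dd s$. We claim that
\begin{equation}\label{eq:R}
\|R(t)\|_2\le C_jL\sqrt\tau\,\sup_{s\le t}y(s).
\end{equation}
Indeed, $\tn{M_0}\le k$, $\tn{g(S_\tau\sigma(0))}\le\lambda$ and $\tn E\le L\tau$. So, by \eqref{eq:newman}, the interval $[0,\tau]$, the time shift and the term containing $E$ each contribute at most $C_jL\tau\sup y$. The variables $\langle Z_s,\varphi\rangle$ and $\langle Z_{s'},\varphi\rangle$ are orthogonal when $|s-s'|\ge\tau$, and $\|\langle Z_s,\varphi\rangle\|_2\le\|\langle M(\sigma_s),\varphi\rangle\|_2\le2ky(s)$. The term containing $Z$ thus has norm at most $Ck\sqrt\tau\sup y$. This proves \eqref{eq:R}.

Take $j=0$, and let $\Xi$ be the supremum of $y/a$ on $[0,\log N]$. By \eqref{eq:newman} we have $\|\Gamma(s)\|_2\le\lambda y(s)$. Therefore
\[
y(t)\le h(t)+\lambda\int_0^te^{-b(t-s)}y(s)\,\dd s,\qquad h(t)=CN^{-d/2}+L\sqrt\tau\,\Xi\,a(t).
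\]
Gronwall's lemma gives $y(t)\le h(t)+\lambda\int_0^te^{\mu(t-s)}h(s)\dd s\le(C+L\sqrt\tau\,\Xi)a(t)$. Since $L\sqrt\tau\to0$, we get $\Xi\le C$.

Now let $j$ be arbitrary and $s\le t_1$. We have $\langle m^\tau_s,\varphi\rangle=e^{-\nu_j\tau}Y_j(s)$. By \eqref{eq:g} and \eqref{eq:m2},
\[
\bbE|\Gamma(s)-\lambda Y_j(s)|\le C\lambda^2\tau^{-d/2}a(s)^2+C_j\lambda\tau a(s)\le C_jL\sqrt\tau\,a(s).
\]
So \eqref{eq:volterra} holds for $t\le t_1$ with $\lambda Y_j$ in place of $\Gamma$, and with a remainder $R'$ such that $\bbE|R'(t)|\le C_jL\sqrt\tau\,a(t)$. Solving this linear equation gives
\[
Y_j(t)=e^{(\mu-\nu_j)t}Y_j(0)+\int_0^te^{(\mu-\nu_j)(t-s)}\dd W_s+R'(t)+\lambda\int_0^te^{(\mu-\nu_j)(t-s)}R'(s)\,\dd s .
\]
The stochastic integral has $L^2$ norm at most $C_j\mu^{-1/2}a(t)$. The last two terms have $L^1$ norm at most $C_jL\sqrt\tau\,a(t)$. Both bounds are $o(a(t))$. Finally $e^{-\nu_jt}\to e^{-4\pi^2D|j|^2t}$ uniformly in $t\ge0$.
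\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}
Write $v=v_N$ and work on $\cG$. For $0\le s\le t\le\log N$ put $n=(\|v(s)\|_\infty+2\eps)e^{\mu(t-s)}$. Since $|g(v)|\le\lambda|v|$ and $\lambda\le2\mu$, equation \eqref{eq:forced} and Gronwall's lemma give the first bound below. The second follows from Duhamel's formula for $A+\lambda$ and from \eqref{eq:g}:
\begin{equation}\label{eq:linearise}
\|v(t)\|_\infty\le n,\qquad\big\|v(t)-e^{(t-s)(A+\lambda)}v(s)\big\|_\infty\le C\lambda n^2+2\eps e^{\mu(t-s)} .
\end{equation}

Let $\hat v_j$ be the Fourier coefficients of $v$. By \eqref{eq:defv}, \eqref{eq:newman} and Lemma \ref{lem:modes}, uniformly in $j$,
\begin{equation}\label{eq:allmodes}
\bbE\sup_{s\le t_1}|\hat v_j(s)|\le2\lambda\int_0^{t_1}y(s)\,\dd s\le Ca(t_1).
\end{equation}
Let $n_*=\sup_{s\le t_1}\|v(s)\|_\infty$ and $u=1/(2\lambda)$. We write \eqref{eq:defv} between the times $s-u$ and $s$, and use $|g(m)|\le\lambda(n_*+\eps)$. This gives
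\[
n_*\le\sum_je^{-4\pi^2Du|j|^2}\sup_{s\le t_1}|\hat v_j(s)|+\tfrac12(n_*+\eps).
\]
The sum has expectation at most $C\lambda^{d/2}a(t_1)$, and $\eps=o(a(t_1))$. So $n_*\le\lambda^{d/2+1}a(t_1)$ with probability tending to one.

On this event we apply \eqref{eq:linearise} with $s=t_1$ and $t\le s_N$. Then $n\le2\lambda^{d/2+1-p}$, which proves the first assertion. Moreover $\lambda n^2\le4\lambda^{-p-1}$, so that
\[
\big\|\lambda^pv(s_N)-e^{(s_N-t_1)D\Delta}v(t_1)/a(t_1)\big\|_\infty\longrightarrow0\quad\text{in probability.}
\]
By \eqref{eq:Xv}, $\hat v_j(t_1)=Y_j(t_1)+o(a(t_1))$. By Lemma \ref{lem:modes} and the central limit theorem for $(\zeta_j^N)$, any finite set of Fourier coefficients of $\lambda^pv(s_N)$ converges in law to those of $G_{t_*}$. The bound \eqref{eq:allmodes} controls the remaining modes when we test against a smooth function. If $t_*>0$, then $s_N-t_1$ is bounded below, and \eqref{eq:allmodes} controls them in the uniform norm. \qed

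\section{Existence and uniqueness of the solution issued from a Gaussian field}\label{sec:pde}

We begin with two facts that hold for every $t_*$. First, every limit point $V$ of $v_N(s_N+\cdot)$ is almost surely a solution of \eqref{eq:limit}. Indeed, $v_N(s_N)\to0$, and the sources $g(m)$ in \eqref{eq:defv} are bounded by one. On $\cG$ they converge to $\sign V$ locally uniformly on $\{V\ne0\}$. It remains to extract a weak-$*$ limit $w$.

Second, every solution satisfies
\begin{equation}\label{eq:energy}
\int_0^t\!\!\int_{\bbT^d}|\partial_sV|^2\le\int_{\bbT^d}|V(t)| .
\end{equation}
To see this, multiply $\partial_sV=AV+w$ by $\partial_sV$ and integrate, which is allowed by $L^2$ maximal regularity. The terms coming from $A$ have the favourable sign. Also $w\,\partial_sV=\partial_s|V|$ almost everywhere, because $\partial_sV=0$ almost everywhere on $\{V=0\}$.

In the rest of this section $t_*>0$ and $G=G_{t_*}$.

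\subsection{Existence}
\begin{proposition}\label{prop:exist}
Let $(G,V)$ be a limit point in law of $(\lambda^pv_N(s_N),v_N(s_N+\cdot))$. Then almost surely $V$ is issued from $G$.
\end{proposition}

\begin{proof}
By Skorokhod's representation theorem we may assume that the convergence is almost sure and that \eqref{eq:forced} holds for all large $N$. We fix a realisation and lift all functions to $\bbR^d$. Suppose that $G\ge2\eta$ on $B(x_0,r)$, with $0<\eta\le1$. By symmetry and compactness, it suffices to show that $V>0$ on $(0,s_0)\times B(x_0,r/2)$ for some $s_0>0$.

Let $\kappa\in(0,1]$, and define $s'$ by $a(s')=\kappa/\lambda$. Then $s'-s_N\to0$, and \eqref{eq:linearise} between $s_N$ and $s'$ gives
\[
\|\lambda\kappa^{-1}v_N(s')-G\|_\infty\le C\kappa\|G\|_\infty^2+o(1).
\]
Fix $\kappa$ so that the right side is eventually less than $\eta$. Put $\theta=\eta\kappa/\lambda$ and $J=\|G\|_\infty/\eta+1$. Then $v_N(s')\ge\theta$ on $B(x_0,r)$, and $v_N(s')\ge-J\theta$ everywhere. By \eqref{eq:g} there is $c_1>0$, independent of $N$, such that $g(\theta/2)\ge4c_1$.

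Let $q=c_1/(2dD)$. For $t\ge s'$ consider
\[
u(t,x)=c_1s-q\rho_+^2,\qquad s=t-s'+\theta/c_1,\qquad\rho=|x-x_0|-r+R\sqrt s .
\]
We choose $R$ so large that $qR^2/c_1\ge J+1$ and $R\sqrt{qc_1/2}\ge1+4c_1$. We restrict to $s\le s_0=\min(1/b,r^2/(4R^2))$. The first condition on $R$ gives $u(s')\le v_N(s')$. Since $\rho\le|x-x_0|$, we have $\Delta\rho_+^2\le2d$, and hence
\[
\partial_tu-Au\le3c_1-qR\rho_+/\sqrt s .
\]
Where $u\ge c_1s/2$, we have $u\ge\theta/2$ and so $g(u)\ge4c_1$. Elsewhere $q\rho_+^2>c_1s/2$, and so $qR\rho_+/\sqrt s\ge1+4c_1$. In both cases $\partial_tu-Au\le g(u)-c_1$.

For large $N$ the forcing in \eqref{eq:forced} is smaller than $c_1$. Since $g$ is Lipschitz, the comparison principle gives $v_N\ge u$. In the limit, $V(t,x)\ge c_1t$ on $(0,s_0)\times B(x_0,r/2)$.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop:unique}
Almost surely, at most one solution is issued from $G$. If $G$ has a strict constant sign, this solution is $\sign(G)(1-e^{-bt})/b$.
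\end{proposition}

\begin{proof}
If $G>0$, a solution issued from $G$ is positive at small positive times. As long as it is positive it equals $(1-e^{-bt})/b$, so it stays positive forever. The case $G<0$ is symmetric. This settles $t_*=\infty$.

Let $t_*<\infty$, and write $G=G^\circ+\zeta_0$. The variable $\zeta_0$ has a density and is independent of $G^\circ$. Fix $G^\circ$, and take $h<h'$ in the interval $I=(-\max G^\circ,-\min G^\circ)$. Let $V$ and $V'$ be issued from $G^\circ+h$ and $G^\circ+h'$, with sources $w$ and $w'$.

At each $x$, either $G^\circ+h\le-(h'-h)/2$ or $G^\circ+h'\ge(h'-h)/2$. Hence there is $t_0>0$ such that $V<0$ or $V'>0$ at every point of $(0,t_0]\times\bbT^d$. So $w\le w'$ there. Near a point where $G^\circ=-(h+h')/2$, we have $w'-w=2$ at small times. Therefore $V<V'$ on $(0,t_0]\times\bbT^d$. As long as $V<V'$ everywhere we have $w\le w'$, so Duhamel's formula shows that the strict inequality persists for all times.

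Fix a rational point $(t,x)$ with $t>0$. The sets $\{V(t,x):V\text{ issued from }G^\circ+h\}$, $h\in I$, are strictly ordered subsets of $\bbR$. So only countably many of them have more than one element. By continuity of solutions, uniqueness holds for all but countably many $h\in\bbR$. The set of functions $G$ from which two solutions are issued is the projection of a Borel set, hence universally measurable. Fubini's theorem concludes the proof.
\end{proof}

\section{Instability of small solutions}\label{sec:super}

In this section $t_*=0$. Fix $t\in(0,1]$ and set
\[
u(s,x)=t^{-1}v_N(ts,\sqrt t\,x),\qquad(s,x)\in(-\infty,3]\times\bbR^d .
\]
This function vanishes for $s\le0$, and on $\cG$ it solves
\[
\partial_su=D\Delta u-tbu+g(tu)+f,\qquad|f|\le\lambda\eps .
\]
By \eqref{eq:holder} it is H\"older continuous with exponent $\frac12$, uniformly in $t$ and $N$. Let
\[
Q(r)=[0,r]\times\bar B(0,r),\qquad\Sigma(r)=\sup_{Q(r)}|u|.
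\]
The goal of this section is the following estimate. Its constants do not depend on $t$.

\begin{theorem}\label{thm:nostall}
For all sufficiently small $\delta_0>0$,
\[
\limsup_{N\to\infty}\bbP\big(\Sigma(3)\le\delta_0\big)\le\tfrac12+C\delta_0^{1/4}.
\]
\end{theorem}

\subsection{Two small ordered solutions are close}
Put $P=(p+2)(4d+5)+1$.

\begin{lemma}\label{lem:instab}
There is $\delta_1>0$ such that the following holds for large $N$. Let $u\le u'$ be two realisations in $\cG$, let $1/(t\lambda)\le\delta\le\delta_1$, and let $(s,x)\in[0,2]\times\bbR^d$. If $|u|,|u'|\le\delta$ on $[s-\delta,s+\delta^{1/4}]\times B(x,\delta^{1/4})$, then $u'(s,x)-u(s,x)\le\delta^P$.
\end{lemma}

\begin{proof}
Put $U(s',x')=\delta^{-1}u(s+\delta s',x+\sqrt{D\delta}\,x')$. Define $U'$ likewise, and let $z=U'-U\ge0$. Both $U$ and $U'$ solve an equation of the form
\[
\partial_sU=\Delta U-b'U+\psi(U)+f,\qquad\psi(a)=g(t\delta a),\quad0\le b'\le b\delta,\quad|f|\le\lambda\eps .
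\]
Let $H=\delta^{-1/8}$. If $\delta_1$ is small, then $|U|,|U'|\le1$ on $[-1,3H^2]\times B(0,2H+1)$. By the interior estimate of Appendix \ref{app:heat}, there is $C_0\ge1$ with $|\nabla U|,|\nabla U'|\le C_0$ on $\mathcal C=[0,3H^2]\times B(0,2H)$.

\emph{Step 1: a small solution is often near zero.} For $0<h\le1$ put $W(a)=\psi(a+h)-\psi(a)\ge0$. We claim that there are constants $R\ge1$ and $c>0$ such that, for every cylinder $[s_0,s_0+R^2]\times B(x_0,R)$ contained in $\mathcal C$,
\begin{equation}\label{eq:gain}
\int_{s_0}^{s_0+R^2}\!\!\int_{B(x_0,R)}W(U)\ge ch .
\end{equation}
Let $\lambda'=t\delta\lambda\ge1$. By \eqref{eq:g}, $|\psi(a)|\ge c$ if $|a|\ge1/\lambda'$. Otherwise $W(a)\ge c\lambda'\min(h,1/\lambda')\ge ch$. So there is $c_0>0$ such that
\begin{equation}\label{eq:pointwise}
\psi(a)^2+W(a)/h\ge c_0\qquad\text{for all }a .
\end{equation}

Let $\Theta(a)=h^{-1}\int_0^h\psi(a+r)\,\dd r$. Then $|\Theta|\le1$, $\Theta'=W/h$ and $\Theta\psi\ge\psi^2-W$. Let $\chi$ be a spatial cutoff supported in $B(x_0,R)$, equal to one on $B(x_0,R/2)$, with $0\le\chi\le1$ and $|\nabla\chi|\le4/R$. We multiply the equation by $\Theta(U)\chi$ and integrate over the cylinder. The time derivative contributes $O(R^d)$, and the term containing $\nabla\chi$ contributes $O(R^{d+1})$. We may assume that $|f-b'U|\le c_0/2$ on $\mathcal C$. Using \eqref{eq:pointwise} and $W\le W/h$, we obtain
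\[
\iint\frac{W(U)}h|\nabla U|^2\chi\ \ge\ \iint\Big(\frac{c_0}2-\frac{2W(U)}h\Big)\chi-CR^{d+1}.
\]
Since $|\nabla U|\le C_0$ and $\iint\chi\ge cR^{d+2}$, this gives \eqref{eq:gain} for a large constant $R$.

\emph{Step 2: the difference grows exponentially.} Duhamel's formula on $\bbR^d$ gives
\begin{equation}\label{eq:z}
z(s_1)\ge e^{(s_1-s_0)(\Delta-b')}z(s_0)+\int_{s_0}^{s_1}e^{(s_1-r)(\Delta-b')}\big(\psi(U')-\psi(U)\big)(r)\,\dd r-2\lambda\eps(s_1-s_0).
\end{equation}
The first two terms are nonnegative everywhere. Let $\eta\le\frac16$ be a constant to be chosen. Take $R_1$ such that the heat kernel at times up to $2R^2$ gives mass at least $1-\eta$ to $B(0,R_1)$. Take $\delta_1$ such that $e^{-2R^2b'}\ge1-\eta$.

Suppose that $z(s_0,\cdot)\ge h$ on $B(0,\rho)$, where $\rho\le H$, $0\le s_0\le3H^2-2R^2$ and $h\ge h_{\min}:=4R^2\lambda\eps/\eta$. Necessarily $h\le2$. The first and third terms of \eqref{eq:z} show that
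\[
z\ge(1-3\eta)h\ge h/2\qquad\text{on }[s_0,s_0+2R^2]\times B(0,\rho-R_1).
\]
On this set $\psi(U')-\psi(U)\ge\psi(U+h/2)-\psi(U)$. Now take $s_1=s_0+2R^2$ and $|x_0|<\rho-R_1-R$. The kernel in the second term of \eqref{eq:z} at $x_0$ is bounded below on $[s_0,s_0+R^2]\times B(x_0,R)$. By \eqref{eq:gain}, that term is at least $c_2h$, where $c_2>0$ does not depend on $\eta$. With $\eta=\min(c_2,1)/6$ we get
\[
z(s_0+2R^2,\cdot)\ge(1+c_2/2)h\qquad\text{on }B(0,\rho-R_1-R).
\]
We start from $s_0=H^2$ and $\rho=H$, and repeat this $\lfloor H/(2R+2R_1)\rfloor$ times. Since $z\le2$ on $\mathcal C$, we conclude that
\begin{equation}\label{eq:inf}
\inf_{B(0,H)}z(H^2,\cdot)\le h_{\min}+Ce^{-cH}.
\end{equation}

\emph{Step 3: conclusion.} Let $z_0=z(0,0)$. The gradient bound gives $z(0,\cdot)\ge z_0/2$ on $B(0,z_0/(4C_0))$. By \eqref{eq:z}, $z(H^2,\cdot)\ge cz_0^{d+1}H^{-d}-2\lambda\eps H^2$ on $B(0,H)$. Together with \eqref{eq:inf}, this gives
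\[
z_0^{d+1}\le CH^d\big(e^{-cH}+\lambda\eps H^2\big).
\]
Recall that $H=\delta^{-1/8}$, $\delta^{-1}\le\lambda\le L$ and $\eps=N^{-1/5}$. The right side is thus at most $\delta^{P(d+1)}$ when $\delta_1$ is small and $N$ is large. Hence $u'(s,x)-u(s,x)=\delta z_0\le\delta^P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nostall}}
Let $\delta_0\le\min(\delta_1,\frac12)$, and let $N$ be so large that $1/(t\lambda)\le\delta_0$. We call the numbers $2^{-n}\delta_0$, $n\ge0$, \emph{levels}. We will split most of the event $\{\Sigma(3)\le\delta_0\}$ into two incomparable families.

\emph{A lower bound on the amplitude.} Apply Proposition \ref{prop:lin} to a nonzero smooth test function supported in $B(0,\sqrt t)$. The limit is a nondegenerate Gaussian variable, and $s_N\to0$. Hence
\begin{equation}\label{eq:witness}
\Sigma(1)\ge\lambda^{-p-1}
\end{equation}
with probability tending to one.

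\emph{Choice of a window.} Say that $r\in[1,2]$ is \emph{regular} for $u$ if, for every level $\delta$,
\[
\Sigma(r)\le\delta\quad\Longrightarrow\quad\Sigma(r+\delta^{1/4})\le\delta .
\]
The function $\Sigma$ is nondecreasing. So, for a given $\delta$, the implication can fail only for $r$ in an interval of length $\delta^{1/4}$. The irregular values of $r$ therefore have total length at most $C\delta_0^{1/4}$. By Fubini's theorem there is a deterministic $r=r_N\in[1,2]$ that is regular with probability at least $1-C\delta_0^{1/4}$. We fix it.

When $\Sigma(3)\le\delta_0$, let $\delta(u)$ be the smallest level that is at least $\max(\Sigma(r),1/(t\lambda))$. Either $\Sigma(r)\ge\delta(u)/2$ or $\delta(u)\le2/(t\lambda)$. In both cases \eqref{eq:witness} implies, for large $N$,
\begin{equation}\label{eq:signal}
\Sigma(r)\ge\delta(u)^{p+2}.
\end{equation}

\emph{Choice of a linear functional.} Let $(q_n)_{n\ge1}$ be points of $Q(r)$ such that every point of $Q(r)$ is within distance $Cn^{-1/(d+1)}$ of one of the first $n$. Put
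\[
\Phi(u)=\sum_{n\ge1}n^{-2}\vartheta_n\,u(q_n),\qquad\vartheta_n\in[-1,1].
\]
Then $|\Phi(u)-\Phi(u')|\le2\sup_{Q(r)}|u-u'|$.

For the moment, let the $\vartheta_n$ be independent and uniform. Fix $u$ satisfying $\Sigma(3)\le\delta_0$ and \eqref{eq:signal}. By H\"older continuity there is $n\le C\Sigma(r)^{-2(d+1)}$ with $|u(q_n)|\ge\Sigma(r)/2$. So $\Phi(u)$ has a density bounded by $C\Sigma(r)^{-(4d+5)}$. By \eqref{eq:signal} and the choice of $P$, the probability that $|\Phi(u)|\le2\delta(u)^P$ is at most $C\delta(u)\le C\delta_0$. By Fubini's theorem we can fix the $\vartheta_n$ so that
\[
\bbP\big(\Sigma(3)\le\delta_0,\ \text{\eqref{eq:witness} holds},\ |\Phi(u)|\le2\delta(u)^P\big)\le C\delta_0 .
\]

\emph{Two incomparable families.} Define
\[
\mathcal S^\pm=\cG\cap\{\Sigma(3)\le\delta_0\}\cap\{r\text{ is regular}\}\cap\{\pm\Phi(u)>2\delta(u)^P\}.
\]
The previous steps and Theorem \ref{thm:approx} give
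\begin{equation}\label{eq:split}
\bbP(\Sigma(3)\le\delta_0)\le\bbP(\mathcal S^+)+\bbP(\mathcal S^-)+C\delta_0^{1/4}+o(1).
\end{equation}
Fix the clocks $\omega$, and view $\mathcal S^\pm$ as subsets of the cube in which $\xi$ is uniformly distributed. By \eqref{eq:odd}, the map $\xi\mapsto-\xi$ exchanges them.

Suppose that $\xi\in\mathcal S^+$ and $\xi'\in\mathcal S^-$ are comparable. By \eqref{eq:odd}, the corresponding functions $u$ and $u'$ are ordered. Let $\delta=\max(\delta(u),\delta(u'))$. Since $r$ is regular for both, $|u|$ and $|u'|$ are at most $\delta$ on $Q(r+\delta^{1/4})$, and both vanish at negative times. Lemma \ref{lem:instab} thus applies at every point of $Q(r)$, and gives $|\Phi(u)-\Phi(u')|\le2\delta^P$. But the definition of $\mathcal S^\pm$ gives $\Phi(u)-\Phi(u')>2\delta^P$, a contradiction.

So no element of $\mathcal S^+$ is comparable to an element of $\mathcal S^-$. Lemma \ref{lem:seymour} gives $\bbP(\mathcal S^+\mid\omega)=\bbP(\mathcal S^-\mid\omega)\le\frac14$. We conclude by \eqref{eq:split}. \qed

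\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:lln}}
Let $t_*>0$. By Propositions \ref{prop:lin}, \ref{prop:exist} and \ref{prop:unique}, almost surely exactly one solution $V_G$ is issued from $G_{t_*}$, and $v_N(s_N+\cdot)$ converges in law to $V_G$. Moreover $v_N$ tends to zero uniformly up to time $s_N$, and $s_N-t_N\to0$. With \eqref{eq:Xv} and \eqref{eq:holder}, this proves (a) and (b).

Let $t_*=0$, and let $V$ be a limit point of $v_N$. Since $s_N\to0$, it is a solution, by the beginning of Section \ref{sec:pde}. It inherits the two invariances from the particle system. The upper bound in \eqref{eq:contrast} follows from $|V(t,x)|\le(1-e^{-bt})/b$. By Theorem \ref{thm:nostall}, for all $t\le1$ and all small $\delta_0$,
\begin{equation}\label{eq:limitbound}
\bbP\Big(\sup_{[0,3t]\times\bar B(0,3\sqrt t)}|V|\ge\delta_0t\Big)\ge\tfrac12-C\delta_0^{1/4}.
\end{equation}
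Letting $\delta_0\to0$ and then $t\to0$, we find that with probability at least $\frac12$ the function $V$ vanishes identically on no interval $[0,t]$. By \eqref{eq:energy}, this implies \eqref{eq:instant}.

Now fix $\delta_0$ so that the right side of \eqref{eq:limitbound} is at least $\frac14$. By \eqref{eq:holder}, $|\nabla V|\le C\sqrt t$ up to time $3t$. On the event in \eqref{eq:limitbound} we thus have $\sup_{s\le3t}|V(s,x)|\ge\delta_0t/2$ for all $x$ in some ball of radius $c\sqrt t$ contained in $B(0,4\sqrt t)$. Averaging over $B(0,4\sqrt t)$ and using translation invariance, we get $\bbE\sup_{s\le3t}V(s,x)^2\ge ct^2$ for every $x$. By the Cauchy--Schwarz inequality,
\[
ct^2\le\bbE\int_{\bbT^d}\sup_{s\le3t}V(s,x)^2\,\dd x\le3t\,\bbE\int_0^{3t}\!\!\int_{\bbT^d}|\partial_sV|^2\qquad(t\le1).
\]
The last integral is nondecreasing in its upper limit. So \eqref{eq:energy} and translation invariance give the lower bound in \eqref{eq:contrast} for all $t>0$.

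For $t\le1$, the bounds $|V(t,x)|\le t$ and $\bbE|V(t,x)|\ge ct$, together with the sign symmetry, give $\bbP(V(t,x)\ge ct/2)\ge c/4$. The gradient bound then yields \eqref{eq:cluster}, after decreasing $c$. This proves (c).

If $K_N=o((\log N)^2)$, then $t_*=\infty$ and (a) gives the law of large numbers. Otherwise, along a subsequence, $t_N\to t_*<\infty$ and $X^N$ converges in law. At any time $t>t_*$ the limit is symmetric. It is nonzero with positive probability, by \eqref{eq:energy} in case (b) and by \eqref{eq:contrast} in case (c). So it is not deterministic, which proves Corollary \ref{cor:lln}. \qed

\appendix

\section{Correlation and concentration inequalities}

Harris's inequality \cite{H60} states that two increasing functions on a finite cube $\{-1,1\}^n$ with the uniform measure have nonnegative covariance. The next lemma is the argument of Newman \cite{N83}, applied conditionally on the clocks.

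\begin{lemma}\label{lem:newman}
Let $t\le\log N$. Then $\bbE[\sigma_t(x)\sigma_t(y)]\ge0$ for all $x,y$. If $F$ is real and odd, and $\partial_yF\le\kappa$ for all $y$, then $\|F(\sigma_t)\|_2\le\kappa\,\|\sum_y\sigma_t(y)\|_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:odd}, given $\omega$, an increasing odd function of $\sigma_t$ is an increasing function of $\xi$ with mean zero. By Harris's inequality, the product of two such functions has nonnegative expectation. Apply this to $\sigma(x)$ and $\sigma(y)$, and then to the two functions $\kappa\sum_y\sigma(y)\pm F(\sigma)$.
\end{proof}

\begin{lemma}[Seymour \cite{S73}; see also \cite{GLPPS12}]\label{lem:seymour}
Let $\mathcal S,\mathcal S'\subset\{-1,1\}^n$, and suppose that no element of $\mathcal S$ is comparable to an element of $\mathcal S'$. Under the uniform measure, $\bbP(\mathcal S)\bbP(\mathcal S')\le\frac1{16}$.
\end{lemma}

\begin{proof}
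Let $\mathcal U$ and $\mathcal W$ be the upward and downward closures of $\mathcal S$. Then $\mathcal S\subset\mathcal U\cap\mathcal W$ and $\mathcal S'\subset\mathcal U^c\cap\mathcal W^c$. By Harris's inequality, $\bbP(\mathcal S)\bbP(\mathcal S')\le\bbP(\mathcal U)\bbP(\mathcal W)\bbP(\mathcal U^c)\bbP(\mathcal W^c)\le\frac1{16}$.
\end{proof}

We also use Freedman's inequality in its continuous-time form \cite{DvZ01}. A martingale started from zero, with jumps at most $J$ and predictable bracket at most $B$, satisfies
\begin{equation}\label{eq:freedman}
\bbP(|\mathcal M_t|\ge a)\le2\exp\Big(-\frac{a^2}{2(B+Ja)}\Big).
\end{equation}

\section{Controls for the non-linearity and the heat kernel}\label{app:heat}

We extend $g$ by $\pm1$ outside $[-1,1]$. It is odd, and it converges to the sign function uniformly away from zero. Differentiating the binomial tail gives, for $|m|\le1$,
\[
g'(m)=\lambda(1-m^2)^{(k-1)/2},\qquad\lambda=k\binom{k-1}{(k-1)/2}2^{1-k}\sim\sqrt{2k/\pi}.
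\]
Consequently
\begin{equation}\label{eq:g}
0\le g'\le\lambda,\qquad g'\ge c\lambda\ \text{ on }[-2/\lambda,2/\lambda],\qquad|g(m)-\lambda m|\le C\lambda^2m^2 .
\end{equation}
For the last bound, use $|g'(m)-\lambda|\le\lambda km^2$ when $|m|\le1/\lambda$, and $|g(m)-\lambda m|\le\lambda|m|$ otherwise.

The following estimates on the simple random walk are standard, see \cite[Chapter 2]{LL10}. For $u\le2$ and a unit vector $e$,
\begin{equation}\label{eq:kernel}
\max p_u\le C(1+N^2u)^{-d/2},\qquad\|p_u(\cdot+e)-p_u\|_{\ell^1}\le C(1+N^2u)^{-1/2}.
\end{equation}
The local limit theorem in $L^1$ shows that, if $F$ is constant on cells and $|F|\le1$, then
\begin{equation}\label{eq:lclt}
\|S_uF-e^{uD\Delta}F\|_\infty\le C/(N\sqrt u)\qquad(u>0).
\end{equation}

Finally, if $|w|\le1$ and $v(t)=\int_0^te^{(t-s)A}w(s)\,\dd s$, the Gaussian kernel bounds give
\begin{equation}\label{eq:holder}
|v(t,x)|\le\min(t,1),\qquad|\nabla v(t,x)|\le C\sqrt{\min(t,1)},\qquad|v(t,x)-v(s,x)|\le C|t-s|^{1/2},
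\end{equation}
and the same holds, with the same constants, for the rescaled functions of Section \ref{sec:super} up to time $3$, with $\min(t,1)$ replaced by $t$. Such functions have one time derivative and two space derivatives locally in every $L^q$, $q<\infty$. We also use the interior estimate: if $|U|\le1$ and $|\partial_sU-\Delta U|\le C$ on $[-1,0]\times B(0,1)$, then $|\nabla U(0,0)|\le C_0$, with $C_0$ depending only on $d$ and $C$. See \cite{L96} for these facts.

\end{document}
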